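\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\ve}{\varepsilon}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\HL}{\mathsf{L}}
\newcommand{\V}{\mathbb{V}}

\title{Noncompact $sl(N)$ spin chains: transfer matrices with arbitrary highest weight
auxiliary spaces and their singularities at vanishing twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider transfer matrices of $sl(N)$ spin chains whose auxiliary space is an arbitrary
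irreducible highest weight module. They are alternating sums of products of Baxter
$\Q$-operators and, as a rule, diverge when the twist that regularizes the trace is removed.
We find the exact order of the divergence and its coefficient on the highest weight states of
compact and of generic noncompact chains. The order is given by a vertex of a
Mirkovi\'c--Vilonen polytope. The coefficient is an explicit integral times an
$sl(N)$ invariant operator. For compact chains this operator is the Goldie rank polynomial of the
auxiliary module, with Weyl dimensions replaced by minors of $\Q$-operators.
\end{abstract}

\section{Introduction}

A transfer matrix is the trace of a monodromy matrix over an auxiliary module $M$. When $M$ is
infinite dimensional, the trace is made convergent by a diagonal twist $\tau$, at the price of
the $sl(N)$ symmetry. For a Verma module the result is a product of $N$ Baxter
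$\Q$-operators~\cite{DM09}. Derkachov and Manashov~\cite{DM10} combined this factorization with the
BGG resolution. For modules that are finite dimensional with respect to a corner subalgebra
$sl(k+1)$, and generic otherwise, they obtained
\begin{equation}\label{DM}
\T^{(k)}\sim \Q_1\cdots\Q_{N-k-1}\,W^{(k)},\qquad
W^{(k)}\sim\det\|\Q_i(u+\rho_j)\|_{i,j\ge N-k}.
\end{equation}
For $k=N-1$ this is the determinant formula of~\cite{BLZ,PS}. The operator $W^{(k)}$ stays finite as
$\tau\to1$, while the other factors are in general singular. General auxiliary modules were left
open in~\cite{DM10}, and the singularities were not determined.

The algebraic side of (\ref{DM}) has since been developed much further, by oscillator
methods~\cite{BFLMS}, for arbitrary quantum affine algebras~\cite{FH}, and by BGG-type resolutions in
types $B,C,D$~\cite{FKT}. For an arbitrary irreducible highest weight module an alternating sum
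follows from the Kazhdan--Lusztig theorem, as it does for Yangian characters~\cite{Ara,BK}. We do
not regard this step as new. However, the terms of the sum can be far more singular than the sum
itself, and much less is known about the limit $\tau\to1$. For $N=2$ it was discussed
in~\cite{Korff,BLMS}; the divergences described in~\cite{BLMS} were observed on short chains and
not proved. The untwisting of $Q$-functions at higher rank was considered in~\cite{KLV}.

In this paper we determine the limit for every irreducible highest weight module $M$, with no
integrality or regularity assumption on it. Put $\tau=e^{\ve h}$. On the states that turn into
highest weight vectors of weight $\mu$ we prove
\begin{equation}\label{intro}
\T_M(u,e^{\ve h})=\ve^{-\kappa}\bigl(\mathcal J_M(h)\,\mathcal G_M(u)+o(1)\bigr),\qquad
\kappa=\langle\beta,\mu+\delta\rangle .
\end{equation}
Here $\delta$ is the Weyl vector and $\beta$ is the vertex of a polytope $P(M)$ at which
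$\re\kappa$ is largest. The number $\mathcal J_M$ is an explicit integral, $\mathcal G_M$ is an
invariant operator independent of $h$, and neither vanishes for real or generic parameters.
For compact chains $\mathcal G_M$ is a polynomial in the operators $W^{(k)}$ which depends only on
the annihilator of $M$. Thus the splitting (\ref{DM}) into a singular and a finite factor
persists, at leading order, for all $M$.

For a chain with no sites $\T_M$ is the character of $M$, and (\ref{intro}) reduces to Joseph's
asymptotic formula~\cite{Jos}, which we use in section~\ref{Goldie}. In that case the integrals
$\mathcal J_M$ become rational functions of the kind studied in~\cite{BKK,LL}. To our knowledge
(\ref{intro}) is new for a chain of positive length.

Section~\ref{modules} introduces the polytope $P(M)$. Section~\ref{TM} defines the transfer
matrices and states the main results, which are proved in section~\ref{proof}.
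Section~\ref{Goldie} relates them to Goldie rank polynomials and to (\ref{DM}).
The Appendix derives the form of the $\Q$-operators that we need.

\section{$sl(N)$ modules}\label{modules}

We use $gl(N)$ weights. The generators are $E_{ab}$, the simple roots are
$\alpha_i=e_i-e_{i+1}$, and $\delta=(N-1,\dots,1,0)$. Let $\V_\rho$ be the Verma module with
highest weight $(\rho_1,\rho_2+1,\dots,\rho_N+N-1)$, where $\rho\in\mathbb C^N$, and let $M$ be
its irreducible quotient. In the Grothendieck group
\begin{equation}\label{KL}
[M]=\sum_{w\in S_N}a_w\,[\V_{w\rho}],\qquad (w\rho)_k=\rho_{w(k)},
\end{equation}
with integers $a_w$ given by Kazhdan--Lusztig polynomials~\cite{Hum}. For a matrix $X$ with rows
$k=1,\dots,N$ and columns labelled by complex numbers $r$, put
\begin{equation}\label{phi}
\varphi_M(X)=\sum_w a_w\prod_{k=1}^N X_{k,\rho_{w(k)}}.
\end{equation}
This is a determinant if $\dim M<\infty$, and a Kazhdan--Lusztig immanant~\cite{RS} if $\rho$ is
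regular and integral.

Split $\{1,\dots,N\}$ into classes $K$ according to $\rho_k$ modulo $\mathbb Z$. The $a_w$ are
determined by the integral Weyl group~\cite{Soe}, so that $\varphi_M=\prod_K\varphi_K$. Here $\varphi_K$
is the polynomial of the irreducible $gl(|K|)$ module with parameters $(\rho_k)_{k\in K}$, written in
the rows $K$. We regard $\varphi_K$ as a function of all $N$ rows. Its columns $r$ run in unit steps
from the largest of these parameters down to the smallest.

\subsection{The polytope of a module}

Let $x_i(s)=1+s\,e_{i,i+1}$. For a polynomial $\varphi(X)$ and a word $\bi=(i_1,\dots,i_p)$ define
\begin{equation}
\varphi_\bi(X)=\partial_{s_1}\cdots\partial_{s_p}\,
\varphi\bigl(x_{i_1}(s_1)\cdots x_{i_p}(s_p)X\bigr)\big|_{s=0},\qquad
\wt\bi=\alpha_{i_1}+\dots+\alpha_{i_p}.
\end{equation}
The letter $i$ trades one entry of row $i$ for the entry below it, and
$(\varphi_\bi)_\bj=\varphi_{\bi\bj}$. Let $P_K$ be the convex hull of the weights of the words with
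$(\varphi_K)_\bi\ne0$, the empty word included. Let $P(M)$ be the Minkowski sum of the $P_K$.

\begin{lemma}\label{vertex}
Let $\varphi=\varphi_K$, and let $\omega$ be a real linear form that vanishes on no root.
\begin{itemize}
\item[(a)] The maximum of $\omega$ on $P_K$ is attained at a single point $\beta_K$.
\item[(b)] There are a polynomial $\psi=\psi_K\neq0$ and integers $\chi_\bi\ge0$, not all zero, such that
$\varphi_\bi=\chi_\bi\,\psi$ whenever $\wt\bi=\beta_K$.
\item[(c)] Each nonzero $\psi_\bj$ is positive on totally positive matrices $X$.
\end{itemize}
\end{lemma}

\begin{proof}
View $X$ as the upper right corner of a larger upper unitriangular matrix $n=(n_{ab})$. Words may
now also contain letters $i\ge N$. We use two known facts about finite dimensional modules over the
degenerate affine Hecke algebras of type $A$.
\begin{itemize}
\item Their Grothendieck ring, for integer weights in a given range, is the ring of polynomials in
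the $n_{ab}$. The entry $n_{ab}$ is the one dimensional module of weight $(a,a+1,\dots,b-1)$. If
a module has class $f$, its generalized weight space $\bi$ has dimension $f_\bi(1)$. Induction
corresponds to the product, and it shuffles the weights~\cite{Zel,Lec}.
\item The Arakawa--Suzuki functor with a regular dominant parameter is exact. It sends Verma modules
to products of the one dimensional modules above and, when these products are nonzero, simple
modules to simple ones~\cite{AS,Suz}.
\end{itemize}
Take the segments in the second fact, after the reflection $i\mapsto\mathrm{const}-i$, to start at
the elements of $K$. Then $\varphi$ is the class of a simple module $\HL$. By the first fact,
$\varphi_\bi$ is the class of the module obtained from $\HL$ by fixing the first letters of the weight
to be $\bi$. So $\varphi_\bi\neq0$ exactly when some word of $\HL$ begins with $\bi$. We then call
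$\wt\bi$ a prefix weight of $\HL$.

Extend $\omega$ by large negative values on the letters $i\ge N$. Among the prefix weights that maximize
$\omega$, choose $\beta$ of least height. Let $\HL_\beta$ be the sum of the weight spaces whose words begin
with a subword of weight $\beta$. It is a module over a product of two smaller Hecke algebras. Choose a
simple submodule $\HL'\boxtimes\HL''\subset\HL_\beta$, and let $\psi$ be the class of $\HL''$.
By Frobenius reciprocity, $\HL$ is a quotient of the module induced from $\HL'\boxtimes\HL''$.

By the choice of $\beta$, the prefix weights of $\HL'$ other than $\beta$ have $\omega<\omega(\beta)$, and
those of $\HL''$ have $\omega\le0$. Hence $\psi$ is killed by the root vectors with $\omega>0$. By the PBW
theorem, all nonzero prefix weights of $\HL''$ then have $\omega<0$. In a shuffle of a word of $\HL'$ with a
word of $\HL''$, an initial subword with $\omega\ge\omega(\beta)$ must therefore be the word of $\HL'$
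itself. This proves (a). It also gives $\dim\HL_\beta\le\dim\HL'\dim\HL''$, so
$\HL_\beta=\HL'\boxtimes\HL''$. This proves (b), with $\chi_\bi=\dim\HL'_\bi$.

Up to a positive rescaling of rows, a totally positive $X$ is the corner of a totally positive
unitriangular matrix: border $X$ with entries that grow rapidly away from the diagonal. Such matrices
are the products of the $x_i(s)$ with $s>0$ along a fixed reduced word of the longest
permutation~\cite{Lus}, and they are Zariski dense. A nonzero $\psi_\bj$ is the class of a module. It is
therefore a nonzero polynomial in these parameters with nonnegative coefficients, which gives (c).
\end{proof}

The argument for (a) and (b) is a form of the semi-cuspidal decomposition of Tingley and
Webster~\cite{TW}. They prove that the convex hull of all prefix weights of $\HL$ is a
Mirkovi\'c--Vilonen polytope, and $P_K$ is one of its faces. We use this only to name $P_K$.

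\section{Transfer matrices}\label{TM}

The quantum space $\V_q$ is a tensor product of $L$ highest weight modules with highest weights
$\sigma^{(l)}\in\mathbb C^N$. Put $\sigma=\sum_l\sigma^{(l)}$. Finite dimensional modules give a compact
chain, and Verma modules give the noncompact chain of~\cite{DM10}. With inhomogeneities $z_l$, set
\begin{equation}
\mathbb T(u)=\prod_{l=1}^L\Bigl(1-\frac{\sum_{ab}e_{ab}\otimes E^{(l)}_{ba}}{u-z_l}\Bigr),\qquad
\gamma_k(u)=\prod_{l=1}^L\frac{\Gamma(u-z_l+1)}{\Gamma(u-z_l+1-\sigma^{(l)}_k)} .
\end{equation}
The sign of $u$ is chosen so that the shifts in (\ref{DM}) become $u-\rho_j$.

Let $\mathcal R(u)$ be the product of the $\mathcal R$-operators~\cite{DM09} between the auxiliary module
and the sites. We normalize it to act on the product of the highest weight vectors by
$R_0(u)=\prod_k\gamma_k(u-\rho_k)/\gamma_k(u+k-1)$. This is the normalization of the universal
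$R$-matrix, which is also the one adopted in~\cite{DM10}. We use the following standard
properties~\cite{KRS,KT,DM09}.
\begin{itemize}
\item[(R1)] The expansion of $\mathcal R(u)$ at $u\to+\infty$ is the image of the universal $R$-matrix.
Its coefficients are polynomial in the highest weights, and $\mathcal R$ is compatible with submodules and
quotients.
\item[(R2)] The matrix elements of $\mathcal R(u)/R_0(u)$ are rational in $u$.
\item[(R3)] If the auxiliary highest weight is a Young diagram, $\mathcal R(u)$ is the fused product of the
matrices $\mathbb T(u-j+i)$ over its boxes $(i,j)$.
\end{itemize}
For $\tau=\mathrm{diag}(\tau_1,\dots,\tau_N)$ with $|\tau_1|>\dots>|\tau_N|$ define
\begin{equation}
\T_M(u,\tau)=\tr_M\,\tau_1^{E_{11}}\cdots\tau_N^{E_{NN}}\,\mathcal R(u).
\end{equation}
Let $t_a(u)$ be the trace of $\tau\mathbb T(u+1)\otimes\dots\otimes\tau\mathbb T(u+a)$ over
$\wedge^a\mathbb C^N$. These operators commute and preserve the weight. The Baxter equation is
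$B\Q=0$, where
\begin{equation}
B=\sum_{a=0}^N(-1)^a\,t_a(u)\,e^{a\partial_u}.
\end{equation}

\begin{proposition}\label{prop}
On the subspace of $\V_q$ of weight $\nu=\sigma-\sum_k m_k\alpha_k$ there are monic polynomials $y_k(u)$ of
degree $m_k$, with $y_0=y_N=1$, that have the following properties. Their coefficients are rational in $\tau$
and lie in the algebra generated by the $t_a$. In terms of
\begin{equation}\label{g}
g_k(u)=\tau_k^{-u}\,\gamma_k(u)\,\frac{y_{k-1}(u-k+1)}{y_k(u-k+1)},\qquad f_k=\frac{g_k}{g_{k+1}},
\end{equation}
the operator $B$ factorizes,
\begin{equation}\label{Miura}
B=\Bigl(1-\frac{g_1(u)}{g_1(u+1)}e^{\partial_u}\Bigr)\cdots\Bigl(1-\frac{g_N(u)}{g_N(u+1)}e^{\partial_u}\Bigr).
\end{equation}
It annihilates the Baxter operators
\begin{equation}\label{Q}
\Q_k(u)=g_N(u)\sum_{n_k\ge\dots\ge n_{N-1}\ge0}f_k(u+n_k)\cdots f_{N-1}(u+n_{N-1}),
\end{equation}
and
\begin{equation}\label{alt}
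\T_M(u,\tau)=\frac{\varphi_M(X)}{\prod_k g_k(u+k-1)},\qquad X_{k,r}=\Q_k(u-r).
\end{equation}
\end{proposition}

This combines the factorization of~\cite{DM09}, the Nested Bethe Ansatz and (\ref{KL}). The normalization
matters for the limit, so we give a proof in the Appendix. The denominator in (\ref{alt}) is a scalar. It equals
$\Delta(u)\prod_k\tau_k^{-u-k+1}$, where $\Delta(u)=\prod_k\gamma_k(u+k-1)$.

\subsection{Singularities at vanishing twist}\label{results}

Put $\tau_k=e^{\ve h_k}$ with $\re h_1>\dots>\re h_N$, and let $\ve\to+0$. The twist mixes the $sl(N)$
multiplets, so we first say which states belong to a given one.

Assign order one to each of $\ve$, $u^{-1}$ and $\nabla=e^{\partial_u}-1$. The operator $B$ is the
antisymmetrized trace of $N$ copies of the matrix $1-e^{\partial_u}\tau\mathbb T(u)$. Up to higher orders this
matrix is $-(\nabla+\ve h-u^{-1}\sum e_{ab}\otimes E_{ba})$, where $E_{ba}$ are the total generators. Hence
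\begin{equation}\label{b}
B=(-1)^N\sum_{a=0}^N b_a(u,\ve)\,\nabla^{N-a},
\end{equation}
where $b_a$ is a convergent series in $\ve$ and $u^{-1}$ of order at least $a$. Setting $u=x/\ve$, we
find that $(-\ve)^{-N}B$ tends to a differential operator $\mathcal D_h$ in $x$, whose coefficients are
polynomials in the total generators. On a highest weight vector of weight $\mu$,
\begin{equation}\label{D}
\mathcal D_h=\Bigl(\partial_x+h_1-\frac{\mu_1}{x}\Bigr)\cdots\Bigl(\partial_x+h_N-\frac{\mu_N}{x}\Bigr),
\end{equation}
as one sees from (\ref{Miura}) for a chain with one site. The coefficients of $\mathcal D_0$ are central, and on
this vector its indicial roots are the components of
\begin{equation}
d=\mu+\delta .
\end{equation}
These expansions are well known, see~\cite{MTV}.

The coefficients of $u^{-a}$ in $b_a$, $a=1,\dots,N$, are commuting operators, holomorphic in $\ve$. At $\ve=0$
they determine the central character. On the weight space $\nu$, let $\Pi(\ve)$ be their spectral projector for
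the group of eigenvalues that tend to the central character of $\mu$. It is holomorphic at $\ve=0$ and commutes
with all transfer matrices. We assume that
\begin{equation}\label{C}
\re d_i\ne\re d_j\quad\text{and}\quad d_i-d_j\notin\{-1,-2,\dots\}\qquad\text{for } i<j.
\end{equation}
This holds for every multiplet of a compact chain. It also holds for every multiplet of a \emph{generic} chain,
by which we mean one with $\re(\sigma_i-\sigma_j)\notin\mathbb Z$ for $i\ne j$. Under (\ref{C}) no weight above
$\mu$ is linked to $\mu$. So for $\nu=\mu$ the image of $\Pi(0)$ is the space of highest weight vectors of weight
$\mu$.

Apply Lemma~\ref{vertex} with $\omega=\re\langle\,\cdot\,,d\rangle$. Put
\begin{equation}
\beta=\sum_K\beta_K,\qquad \kappa=\langle\beta,d\rangle ,
\end{equation}
so that $\re\kappa$ is the maximum of $\omega$ on $P(M)$. Define
\begin{equation}\label{J}
\mathcal J_M(h)=\prod_K\ \sum_{\wt\bi=\beta_K}\chi_\bi\,I_\bi,\qquad
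I_\bi=\int\limits_{x_1>\dots>x_p>0}\ \prod_{a=1}^p
x_a^{\langle\alpha_{i_a},d\rangle-1}e^{-\langle\alpha_{i_a},h\rangle x_a}\,dx_a ,
\end{equation}
where only words with $\chi_\bi\neq0$ are kept.

\begin{theorem}\label{main}
Let $M$ be any irreducible highest weight module, let $\mu$ satisfy (\ref{C}), and let $\nu=\mu$.
\begin{itemize}
\item[(i)] The polynomials $y_k(u)\Pi(\ve)$ are holomorphic at $\ve=0$. Their limits do not depend on $h$ and
are expressed through the untwisted $t_a$.
\item[(ii)] Let $X^{\Lambda}$ be the matrix in (\ref{alt}), formed from these limits at $\tau=1$, with the sums
(\ref{Q}) restricted to arguments of real part at most $\Lambda$. For $u$ outside finitely many classes modulo
$\mathbb Z$, the limit
\begin{equation}\label{G}
\mathcal G_M(u)=\frac1{\Delta(u)}\prod_K\ \lim_{\Lambda\to\infty}\psi_K(X^\Lambda)
\end{equation}
exists, the integrals (\ref{J}) converge, and
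\begin{equation}\label{limit}
\lim_{\ve\to+0}\ve^{\kappa}\,\T_M(u,e^{\ve h})\,\Pi(\ve)=\mathcal J_M(h)\,\mathcal G_M(u)\,\Pi(0).
\end{equation}
\item[(iii)] If $h$ and the differences $d_i-d_j$ are real, then $\mathcal J_M(h)>0$, and $\mathcal G_M(u)$ is
invertible for large $u>0$. Thus $\kappa$ is the exact order of the singularity for every eigenvalue of
$\T_M$ on the image of $\Pi(\ve)$. The order is also exact for generic complex $h$ and $d$.
\end{itemize}
\end{theorem}

By (i), $\mathcal G_M$ extends to an $sl(N)$ invariant operator on the whole multiplets. For the generic chain the
limit formula extends in the same way.

\begin{theorem}\label{desc}
Let the chain be generic, and let $\nu$ be any weight of the multiplets with highest weight $\mu$. Replace $h$ by
$e^{i\theta}h$, with $\theta$ small and outside a finite set. Then (\ref{limit}) holds on the weight space $\nu$
with the same $\kappa$ and $\mathcal G_M$. The integrands in (\ref{J}) acquire the operator factors
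$C_{i_a}(x_a)$ defined in (\ref{Cj}).
\end{theorem}

\section{Removal of the twist}\label{proof}

\subsection{The Bethe roots stay finite}\label{roots}

We prove Theorem~\ref{main}(i). All operators are restricted to the image of $\Pi(\ve)$, in which we choose a
basis holomorphic in $\ve$.

We need a uniqueness statement for three operators: $\mathcal D_h$, $\mathcal D_0$, and $B$ at $\tau=1$. Each has
at most one ordered factorization into first order factors such that the $k$-th factor annihilates a formal series
$e^{-h_kx}x^{\mu_k}(1+O(1/x))$. Here $h=0$ in the last two cases, and $x=u$ in the last one. Indeed, the series
with $k=N$ is a solution of the whole equation. Its $n$-th coefficient enters the recursion with the factor
\[
\pm n\prod_{j<N}(h_j-h_N)\quad\text{in the first case},\qquad
\pm\prod_{j}(d_N-n-d_j)\quad\text{in the other two}.
\]
By (\ref{C}) neither factor vanishes for $n\ge1$. So the last factor is determined, and we remove it and repeat.

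Next, the coefficients of $\ve^{m_k}y_k(x/\ve)$ are regular at $\ve=0$, on any weight space. To see this, consider
the formal solutions (\ref{formal}) in the variable $x=\ve u$. By (\ref{b}), the recursion for their coefficients
is holomorphic in $\ve$. Its leading factor $n\,\ve^{1-N}\prod_{j\ne k}(1-\tau_j/\tau_k)$ does not vanish at
$\ve=0$. So the numbers of powers of $\ve$ match: the operators $\ve^nq_{k,n}$ are regular. In a Casoratian
(\ref{Cas}) of size $p$, subtracting columns produces the factor $\ve^{p(p-1)/2}$, which cancels the poles of the
$c_i^{-1}$. This proves the claim.

Let $s\ge0$ be the least number for which all the limits
\[
\bar y_k(x)=\lim_{\ve\to0}\ve^{sm_k}\,y_k(x\,\ve^{-s})
\]
exist. We have just seen that $s\le1$. Suppose that $s>0$. The coefficients of $y_k$ are meromorphic in $\ve$, so by
minimality some $\bar y_k$ is not a monomial. Put $u=x\ve^{-s}$ in (\ref{Miura}) and multiply by $(-\ve^{s})^{-N}$.
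By (\ref{b}), the left side tends to $\mathcal D_{\bar h}$, where $\bar h=h$ if $s=1$ and $\bar h=0$ if $s<1$. The
$k$-th factor on the right tends to the first order operator that annihilates
$e^{-\bar h_kx}x^{\sigma_k}\bar y_{k-1}/\bar y_k$. By uniqueness this factorization is (\ref{D}). Then all
$\bar y_k$ are monomials, which is a contradiction.

Hence $s=0$, and the $y_k$ are holomorphic at $\ve=0$. Their limits factorize the untwisted $B$. By uniqueness
they are determined by the untwisted $t_a$. This proves (i). It also shows that, uniformly in small $\ve$,
\begin{equation}\label{f}
f_i(u)=e^{-\ve\langle\alpha_i,h\rangle u}\;u^{\langle\alpha_i,d\rangle-1}\,\bigl(1+O(1/u)\bigr),
\qquad \re u\to+\infty .
\end{equation}

\subsection{The leading singularity}\label{leading}

We prove Theorem~\ref{main}(ii). By (\ref{alt}) it suffices to treat one factor $\varphi=\varphi_K$. Choose $u$
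so that $\Delta(u)$ is finite and nonzero, and so that the untwisted $g_k$ are finite and invertible on the lattice
$u-r+\mathbb Z$. This excludes finitely many classes modulo $\mathbb Z$.

Put $F(v)=x_1(f_1(v))\cdots x_{N-1}(f_{N-1}(v))$ and $U(v)=\cdots F(v+2)F(v+1)F(v)$. By (\ref{Q}), the column
with entries $\Q_k(v)$ is $g_N(v)U(v)e_N$. Let $v$ be the lattice point next to the right of the arguments $u-r$
of all the columns. Then
\begin{equation}\label{UZ}
X=U(v)\,Z,\qquad Z_{\,\cdot\,,r}=g_N(u-r)\,F(v-1)\cdots F(u-r)\,e_N .
\end{equation}
The matrix $Z$ involves finite sums only, so it is continuous at $\ve=0$. All entries commute. Taylor's formula
for each factor $x_i$ gives the finite sum
\begin{equation}\label{Chen}
\varphi(X)=\sum_{\bi}S_\bi\,\varphi_\bi(Z),\qquad
S_\bi=\sum_{n_1\ge\dots\ge n_p\ge0}\vartheta(\bi,\mathbf n)\prod_{a=1}^pf_{i_a}(v+n_a).
\end{equation}
The weight $\vartheta$ is a product over the groups of equal $n_a$. A group contributes zero unless its letters
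weakly increase, and otherwise the inverse factorials of their multiplicities. In particular
$0\le\vartheta\le1$, and $\vartheta=1$ if the $n_a$ are distinct.

\begin{lemma}\label{sums}
Let $s_a=\langle\alpha_{i_a},d\rangle$ and $\kappa_q=s_1+\dots+s_q$, with $\kappa_0=0$.
\begin{itemize}
\item[(a)] Suppose that $\re\kappa_q$ attains its maximum at a single $q$. Write $\bi=\bi'\bj$, where $\bi'$ has
length $q$. Then $I_{\bi'}$ and $S_\bj|_{\ve=0}$ converge absolutely, and
$\ve^{\kappa_q}S_\bi\to I_{\bi'}\,S_\bj|_{\ve=0}$.
\item[(b)] In all cases $S_\bi=O(\ve^{-\max_q\re\kappa_q-\eta})$ for every $\eta>0$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (a), $\re(s_a+\dots+s_q)>0$ for $a\le q$. So $I_{\bi'}$ converges, as one sees by integrating over
$x_q,x_{q-1},\dots$ in turn. Also $\re(s_{q+1}+\dots+s_a)<0$ for $a>q$. So $S_\bj|_{\ve=0}$ converges, as one sees by
summing over $n_{q+1},n_{q+2},\dots$ in turn.

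For $a\le q$, write the sum over $n_a$ as the integral of a step function, with steps
$\ve(n_a+1)<x_a\le\ve(n_a+2)$. By (\ref{f}), the summand of $\ve^{\kappa_q}S_\bi$ is then bounded by a constant times
\[
\prod_{a\le q}x_a^{\re s_a-1}e^{-cx_a}\ \prod_{a>q}(n_a+1)^{\re s_a-1},\qquad c>0 .
\]
It is supported in the region where $x_a\ge x_{a+1}/2$ for $a<q$ and $n_{q+1}\ge\dots\ge n_p$. The bound is
integrable there, by the same inequalities. For almost all $x$, the condition $n_q\ge n_{q+1}$ and the coincidences
among $n_1,\dots,n_{q+1}$ become irrelevant as $\ve\to0$. Dominated convergence gives (a).

For (b), bound the summand by (\ref{f}) and increase the $\re s_a$ slightly so that the maximum becomes unique. This
only increases the bound, and the previous estimate applies.
\end{proof}

If $\varphi_\bi\ne0$, the weights of all initial subwords of $\bi$ lie in $P_K$. If none of them is $\beta_K$, then
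$S_\bi=o(|\ve^{-\langle\beta_K,d\rangle}|)$ by Lemmas~\ref{vertex}(a) and~\ref{sums}(b). Otherwise $\bi=\bi'\bj$ with
$\wt\bi'=\beta_K$. Then Lemma~\ref{sums}(a) applies, and $\varphi_\bi=\chi_{\bi'}\psi_\bj$ by Lemma~\ref{vertex}(b).
Therefore
\begin{equation}\label{fact}
\ve^{\langle\beta_K,d\rangle}\varphi(X)\ \longrightarrow\
\Bigl(\sum_{\bi'}\chi_{\bi'}I_{\bi'}\Bigr)\Bigl(\sum_\bj S_\bj\,\psi_\bj(Z)\Bigr)\Big|_{\ve=0}.
\end{equation}
Applying (\ref{Chen}) to $\psi$ and the truncated product $U(v)$, we see that the last factor is
$\lim_\Lambda\psi(X^\Lambda)$. This proves (ii).

We turn to (iii). For real parameters every $I_\bi$ in (\ref{J}) is positive, so $\mathcal J_M>0$. Now put $\ve=0$
and let $u\to+\infty$. Since $g_k(v)=v^{\mu_k}(1+O(1/v))$, counting the terms in (\ref{UZ}) gives
\begin{equation}\label{Z0}
Z=\mathrm{diag}(v^{\mu_1},\dots,v^{\mu_N})\bigl(Z^0+O(1/v)\bigr),\qquad
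Z^0_{k,r}=\frac{\Gamma(p_r+N-k)}{\Gamma(p_r)\,(N-k)!},
\end{equation}
where $p_r=v-u+r\ge1$. The matrix $Z^0$ is totally positive, because the kernel
$\Gamma(p+a)=\int_0^\infty x^{p}x^{a}e^{-x}\,dx/x$ is. For a word $\bj$ of length $|\bj|$ with $\psi_\bj\ne0$,
dominated convergence gives
\[
S_\bj=v^{\langle\wt\bj,d\rangle}\bigl(c_\bj+o(1)\bigr),\qquad
c_\bj=\int_{x_1>\dots>x_{|\bj|}>1}\ \prod_a x_a^{\langle\alpha_{j_a},d\rangle-1}dx_a>0 .
\]
The degree of $\psi_\bj$ in the rows is that of $\psi$ minus $\wt\bj$, and $\langle\wt\bj,d-\mu\rangle=|\bj|$. So, up
to a power of $v$ common to all $\bj$,
\[
S_\bj\,\psi_\bj(Z)=v^{|\bj|}\bigl(c_\bj\,\psi_\bj(Z^0)+o(1)\bigr).
\]
By Lemma~\ref{vertex}(c) all these leading coefficients are positive. The longest words dominate and cannot cancel.
Hence $\mathcal G_M(u)$ is asymptotic to a power of $u$ times a positive multiple of the identity.

This multiple and $\mathcal J_M$ are holomorphic in $(h,d)$ as long as the order of the numbers $\re d_j$ is fixed.
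They are nonzero at real points, hence at generic complex points. Theorem~\ref{main} is proved.

\subsection{Descendant states}

We prove Theorem~\ref{desc}. The quantum space of a generic chain is a direct sum of irreducible Verma modules. So
the centre acts by scalars on the image of $\Pi(0)$, and $\mathcal D_h$ is Fuchsian at $x=0$ with scalar exponents
$d_j$. No two of them differ by an integer.

Let $p_k(x)=\lim\ve^{m_k}y_k(x/\ve)$, which exists by section~\ref{roots}. The first order factors of $\mathcal D_h$
annihilate $G_k=e^{-h_kx}x^{\sigma_k}p_{k-1}/p_k$. In particular $G_N$ is a solution whose exponents at $x=0$ lie in
$\sigma_N+\mathbb Z$. The Frobenius recursion gives $G_N=x^{\mu_N}(1+O(x))\,c$ with a constant operator $c$. It is
invertible because $p_{N-1}$ is monic. Remove the last factor and repeat. Writing $\mu=\sigma-\sum m'_k\alpha_k$, we
find $p_k=x^{m'_k}\hat p_k(x)$ with $\hat p_k(0)$ invertible.

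By Hensel's lemma this splitting persists for small $\ve$, with commuting coefficients. Thus $y_k(u)$ is a constant
operator times
\[
y'_k(u,\ve)\,\hat p_k(\ve u,\ve),
\]
where $y_k'$ is monic of degree $m'_k$, the second factor is holomorphic in $\ve$ at fixed $\ve u$, and
$\ve^{m'_k}y'_k(x/\ve,\ve)\to x^{m'_k}$. Constant factors in $y_k$ cancel in (\ref{alt}), because $\varphi_M$ is linear
in each row. So we drop them and normalize $\hat p_k(0,0)=1$.

The argument of section~\ref{roots} applies to the $y'_k$. Now $s<1$, and on the scale $u\sim\ve^{-s}$ the factors
$\hat p_k$ tend to $1$. Hence the $y'_k$ are holomorphic at $\ve=0$, and their limits are the same invariant operators
as before. Formula (\ref{f}) acquires a factor which tends to $1$ at fixed $u$, and which for $\ve u\to x$ tends to
\begin{equation}\label{Cj}
C_i(x)=\hat p_{i-1}(x)\,\hat p_{i+1}(x)\,\hat p_i(x)^{-2}.
\end{equation}
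Replacing $h$ by $e^{i\theta}h$ rotates the zeros of $\det\hat p_i(x)$. For all but finitely many $\theta$ none of them
lies on $x\ge0$. The extra factor is then bounded by a power of $1+\ve|u|$, and the proofs of Lemma~\ref{sums} and of
(\ref{fact}) go through with $C_{i_a}(x_a)$ inserted in the integrals.

\section{Goldie rank polynomials and the operators $W$}\label{Goldie}

For a set $J$ of $k$ columns in one class, let $X[J]$ be the minor of $X$ in the columns $J$ and the last $k$ rows.
The matrix $U$ in (\ref{UZ}) is upper unitriangular, so $X[J]=Z[J]$. Hence
\begin{equation}
W_J(u)=\lim_{\ve\to0}\ \det\|\Q_i(u-r)\|_{i>N-k,\ r\in J}\ \Pi(\ve)
\end{equation}
is finite. These are the counterparts of the operators $W^{(k-1)}$ of (\ref{DM}) in our normalization. By (\ref{Z0}),
\begin{equation}\label{dim}
W_J(u)=u^{\mu_{N-k+1}+\dots+\mu_N}\bigl(\dim J+O(1/u)\bigr),\qquad
\dim J=\frac{\prod_{r>r'\in J}(r-r')}{\prod_{a<k}a!}.
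\end{equation}
The number $\dim J$ is the Weyl dimension of a $gl(k)$ module.

We recall Joseph's theorem~\cite{Jos}; see~\cite{Bru} for type $A$. The Goldie rank of $U(gl(N))/\Ann M$ is the value
of a polynomial $p_M$ in the parameters $\rho$. The character of $M$ at $e^{\ve h}$ has a pole of order $\GK M$, the
Gelfand--Kirillov dimension. As a function of $\rho$, with the $a_w$ kept fixed, its leading coefficient is proportional
to $p_M$. The polynomial $p_M$ is a product over the classes $K$, and each factor can be written as
\begin{equation}\label{p}
\sum_{J_1,J_2,\dots}b_{J_1J_2\dots}\ \dim J_1\,\dim J_2\cdots .
\end{equation}
Here the $J_c$ partition the parameters of the class, and their sizes are the same in all terms. Let $\lambda$ be the
partition of $N$ whose column lengths are these sizes, taken over all classes. It is the Jordan type of the nilpotent
orbit attached to $\Ann M$.

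\begin{theorem}\label{goldie}
Suppose that $\re d_1>\dots>\re d_N$, as is the case for every multiplet of a compact chain. Then
\begin{equation}\label{kappa}
\kappa=\GK M+\sum_{j=1}^N(1-\lambda_j)\,\mu_{N+1-j}.
\end{equation}
Up to a nonzero constant, $\Delta(u)\,\mathcal G_M(u)$ is obtained from (\ref{p}) by replacing each $\dim J$ by $W_J(u)$
and multiplying over the classes. In particular, up to this constant $\mathcal G_M$ depends only on $\Ann M$, and it equals
$u^{\GK M-\kappa}\bigl(p_M(\rho)+O(1/u)\bigr)$ at large $u$.
\end{theorem}

\begin{proof}
Now $\omega$ is positive on all simple roots, so every letter $i<N$ kills $\psi_K$. Thus $\psi_K$ is invariant under left
multiplication by upper unitriangular matrices, and it is homogeneous in the rows. By classical invariant theory it is a
linear combination of products $X[J_1]X[J_2]\cdots$ with fixed sizes $|J_c|$. The data $\beta_K$ and $\psi_K$ are the same
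for all $d$ in this chamber. Therefore we can identify them on the chain with no sites. There $d=\delta$, $W_J=\dim J$,
and $\T_M$ is the character of $M$.

Let the $\rho_k$ be distinct. Comparing Theorem~\ref{main} with Joseph's theorem gives $\langle\beta,\delta\rangle=\GK M$.
It also shows that the substitution $X[J]\mapsto\dim J$ turns $\psi_K$ into a multiple of (\ref{p}). This substitution is
evaluation at $X_{k,r}=r^{N-k}/(N-k)!$, and it commutes with permutations of the columns. The products of minors with given
sizes, linear in each column, span an irreducible module of the symmetric group. Different sizes give inequivalent modules.
So the substitution is injective on the sum of these modules, and (\ref{p}) determines $\psi_K$ up to a constant.

If some $\rho_k$ coincide, the translation principle shows that $\varphi_M$ is obtained from the polynomial of a regular
module, with the same Goldie rank polynomial, by identifying columns~\cite{Bru}. This commutes with the operations
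$\varphi\mapsto\varphi_\bi$. It does not kill $\psi_K$, because the Goldie rank $p_M(\rho)$ is nonzero. So the same
conclusion holds.

The product of the $\psi_K$ has degree $(\lambda_N,\dots,\lambda_1)$ in the rows, while $\varphi_M$ has degree
$(1,\dots,1)$. Hence $\beta_j=1-\lambda_{N+1-j}$, which gives (\ref{kappa}). The last assertion follows from (\ref{dim}).
\end{proof}

One consequence is a converse to the finiteness of the determinant formula. On the highest weight states of any multiplet
of a compact chain, $\T_M$ with real $h$ stays finite as $\ve\to0$ only if $M$ is finite dimensional. Indeed, otherwise
$\beta\neq0$, so $\kappa>0$.

We give three examples.
\begin{itemize}
\item For the modules in (\ref{DM}), $\varphi_M$ is a product of single entries and of one minor $X[J]$. The minor has
polytope $\{0\}$, which is the finiteness of $W^{(k)}$. An entry in row $i$ has the simplex with vertices $e_i-e_j$,
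$j\ge i$. So $\Q_i$ has a singularity of exact order $d_i-d_j$, where $j\ge i$ minimizes $\re d_j$.

\item Let $N=3$ and $\rho=(r_2,r_1,r_3)$, where $r_1>r_2>r_3$ differ by integers. Label the columns by $1,2,3$. Then
\[
\varphi=X_{12}\,X[13]-X_{13}\,X[12],\qquad \varphi_{(1)}=X_{21}\,X[23],\qquad \varphi_{(1,2)}=X_{31}\,X[23],
\]
and all other $\varphi_\bi$ with nonempty $\bi$ vanish. The polytope is the triangle with vertices $0$, $\alpha_1$ and
$\alpha_1+\alpha_2$. The order $\kappa$ is whichever of $0$, $d_1-d_2$, $d_1-d_3$ has the largest real part, and $\psi$ is
the corresponding one of these three polynomials.

\item Let $N=4$ and $\rho=(r_1,r_3,r_2,r_4)$, where $r_1>\dots>r_4$ differ by integers. Then $\lambda=(2,1,1)$, and $p_M$ is
proportional to $(r_1-r_2)(r_3-r_4)(r_1+r_2-r_3-r_4)$, that is, to $\dim\{124\}-\dim\{123\}$. On a compact chain
\[
\kappa=3+\mu_1-\mu_4,\qquad \mathcal G_M\propto\frac{W_{124}W_3-W_{123}W_4}{\Delta}.
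\]
Unlike in (\ref{DM}), the finite factor is not given by a single product of minors.
\end{itemize}

\section{Summary}

We have determined how the transfer matrix with an arbitrary irreducible highest weight auxiliary module $M$ behaves when the
twist is removed. On the highest weight states of a multiplet $\mu$, the order of its singularity is the value of $\mu+\delta$
at the extremal vertex of the polytope $P(M)$. The leading coefficient is an integral that carries all dependence on the
direction of the twist, times an $sl(N)$ invariant operator. For compact chains the order is (\ref{kappa}), and the invariant
operator is the Goldie rank polynomial evaluated on the minors $W_J$.

Some cases are not covered. We have excluded the multiplets of noncompact chains that violate (\ref{C}). Descendant states were
treated for generic chains only, and on them we have proved the limit formula but not that the limit is nonzero.

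\appendix
\section{Appendix: Baxter operators}

We prove Proposition~\ref{prop}. By the polydisc we mean the region $|\tau_{j+1}/\tau_j|<1$ in the twist ratios, including
their zero values.

\paragraph{Formal solutions.}
On the weight space $\nu$,
\[
t_a(u)=\sum_{|I|=a}\ \prod_{i\in I}\tau_i\,\Bigl(1-u^{-1}\sum_{i\in I}\nu_i\Bigr)+O(u^{-2}).
\]
So the Baxter equation has unique formal solutions
\begin{equation}\label{formal}
\tilde\Q_k=c_k^{-1}\,\tau_k^{-u}\,u^{\nu_k}\Bigl(1+\sum_{n\ge1}q_{k,n}u^{-n}\Bigr),\qquad
c_k=\prod_{j>k}(1-\tau_j/\tau_k).
\end{equation}
The coefficient $q_{k,n}$ enters the recursion with the factor $n\prod_{j\neq k}(1-\tau_j/\tau_k)$. Hence the $q_{k,n}$ lie in
the algebra of the $t_a$. They are polynomial in $\sigma^{(l)}$ and $z_l$, and rational in $\tau$. Dividing the equation by
$\prod_{j<k}(\tau_j/\tau_k)$ shows that they are holomorphic in the polydisc.

\paragraph{Factorization.}
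If the auxiliary highest weight is a Young diagram, then (R3) and the Bazhanov--Reshetikhin formula in its Casoratian
form~\cite{BR,KLWZ} give
\[
\T_M=\frac{\det\|\tilde\Q_k(u-\rho_j)\|}{\det\|\tilde\Q_k(u+j-1)\|}.
\]
Fix an order in $u^{-1}$ and an order in the twist ratios. If all the differences $\rho_j-\rho_{j+1}$ are large, the weight
spaces of $M$ that contribute are those of $\V_\rho$. Also, only the diagonal term of the numerator contributes. After removal of
the leading power of $\tau$, both sides are polynomial in $\rho$ by (R1). So for all $\rho$, as formal series,
\begin{equation}\label{Verma}
\T_{\V_\rho}=\frac{\prod_k\tilde\Q_k(u-\rho_k)}{\det\|\tilde\Q_k(u+j-1)\|}.
\end{equation}

\paragraph{Polynomiality.}
Define formal series $y_{k-1}=u^{m_{k-1}}(1+O(1/u))$ by
\begin{equation}\label{Cas}
\det\|\tilde\Q_i(u+j-1)\|_{i,j\ge k}=y_{k-1}(u)\prod_{i\ge k}\tau_i^{-u-i+1}\gamma_i(u+i-1).
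\end{equation}
Their coefficients are holomorphic in the polydisc. We show that they are polynomials, by a reduction to vector
representations as in~\cite{MTV}.

First let all sites be $\mathbb C^N$. Then $\mathcal R(u)$ has degree at most $L$ in the auxiliary generators. By (\ref{Verma}),
the $(L+1)$-st derivative of $\tau_k^u\tilde\Q_k(u)$ vanishes, so this series is a polynomial. The same holds on any subquotient.
In particular it holds for chains with sites $\wedge^{p_l}\mathbb C^N$.

For such a chain $\gamma_i(u)=\prod_{l:\,p_l\ge i}(u-z_l)$. Let the $z_l$ be generic, and consider a site with $z_l=z$ and $p_l=p$.
At $u=z-p$ the operator $t_a$ is regular for $a<p$ and has at most a simple pole for $a\ge p$. The quantum determinant
$t_N=\det\tau\prod_l(u-z_l)/(u-z_l+p_l)$ has a nonzero scalar residue there. So the residue of the Baxter equation expresses
$\tilde\Q_i(z+N-p)$ through $\tilde\Q_i(z),\dots,\tilde\Q_i(z+N-p-1)$, with coefficients independent of $i$. Hence the determinant
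(\ref{Cas}) vanishes at $u=z-i+1$ for $k\le i\le p$. These are all the zeros of the product in (\ref{Cas}), and they are simple.
So $y_{k-1}$ is a polynomial, and by continuity it is one for all $z_l$.

A site at $z$ whose highest weight is a Young diagram is a subquotient of the product of its columns, placed at $z,z+1,\dots$. This
product has the same $\gamma_k$. So the claim holds whenever all $\sigma^{(l)}$ are Young diagrams. At fixed $m_1,\dots,m_{N-1}$
and large row differences, the weight space of such a chain is that of the chain of Verma modules. The coefficients of $y_k$ are
polynomial in the $\sigma^{(l)}$. Hence the claim holds for all Verma modules, and for their quotients.

\paragraph{Convergence.}
Let $B_k$ be the difference operator of order $N-k+1$, with constant term $1$, that annihilates
$\tilde\Q_k,\dots,\tilde\Q_N$. Then $B_1=B$. The series $B_{k+1}\tilde\Q_k$ is a ratio of two Casoratians (\ref{Cas}), and it
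equals $g_k$. This gives (\ref{Miura}), and it identifies the denominator of (\ref{Verma}) with $\prod_kg_k(u+k-1)$.

Inverting the factors of $B_{k+1}$ as geometric series in the twist ratios gives (\ref{Q}). For large $\re u$, locally uniformly in
the polydisc, the sum (\ref{Q}) converges. Each Taylor coefficient of $\tau_k^u\Q_k$ in the twist ratios is $\gamma_k(u)$ times a
rational function. Its expansion at infinity is the corresponding coefficient of $\tau_k^u\tilde\Q_k$. By (R2), each Taylor
coefficient of the trace is $R_0(u)$ times a rational function. So (\ref{Verma}) holds as an identity between convergent series. The
Baxter equation continues it to all $u$ outside a discrete set. Finally, the trace is additive by (R1), and (\ref{KL}) gives
(\ref{alt}).

\end{document}
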